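# Density of states and spin response above $T_c$ in the 2D attractive Hubbard model: a two-temperature law and a spin–charge inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Trivedi and Randeria indicate that above $T_c$ the spin susceptibility $\chi_s$ of the 2D attractive Hubbard model follows a depleted density of states $N_T(0)$, while the compressibility is not depleted. We prove this contrast between spin and charge at strong coupling, at every filling and with exact prefactors. We also show that the relation $\chi_s\propto N_T(0)$ fails there. Instead, $N_T(0)$ at temperature $T$ is an explicit multiple of $\chi_s$ at temperature $2T$. The low-frequency spin weight follows $\chi_s$, and so is activated like $N_T(0)^2$. For every coupling, filling and temperature we prove $1/\chi_s-1/\chi_c\ge |U|$, where $\chi_c$ is the charge susceptibility. We do not prove the pseudogap at the simulated coupling $|U|=4t$.

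---

Pairs can form well above the temperature at which they condense, and the normal state in between need not be a Fermi liquid. Trivedi and Randeria [1] simulated this regime in the attractive Hubbard model at $|U|=4t$ and filling $n=0.5$. They found a depleted density of states (DOS), a spin susceptibility proportional to it, and a nearly constant compressibility. They proposed that the low-frequency spin weight is also proportional to the DOS, which would explain the NMR scaling $1/T_1T\sim\chi_s$ of Ref. [2]. Which of these statements are exact, and how is the spin response really related to the DOS?

Later simulations have mapped the downturn of $\chi_s$ over a range of couplings [3], but there are few theorems. Kubo and Kishi [4] proved $\chi_s\le1/|U|$. Grover [5] recently proved a spin gap for $|U|>8(1+\sqrt2)t\approx19.3t$, together with an Arrhenius upper bound on the magnetization. These bounds do not relate the spin response to the DOS or to the compressibility.

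We take $t=1$ and $U=|U|>0$ in

$$H=-\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})-U\sum_x n_{x\uparrow}n_{x\downarrow}-\mu\sum_x n_x ,$$

on an $L\times L$ torus $\Lambda$ with $L\ge4$ even and $V=L^2$. The chemical potential fixes the filling $0<n<2$. Let $s_x=n_{x\uparrow}-n_{x\downarrow}$, $\beta=1/T$ and $\kappa=dn/d\mu$. Define

$$S(\mathbf q)=\sum_xe^{i\mathbf q\cdot x}\langle s_x(\beta/2)s_0\rangle,\qquad \chi_s=\beta S(0),$$

$$N_T(0)=\frac\beta\pi\langle c_{0\uparrow}(\beta/2)c^\dagger_{0\uparrow}\rangle,\qquad K(\mathbf q)=\frac{\beta^2}{\pi}S(\mathbf q).$$

The last two are the imaginary-time estimators of the DOS and of $\lim_{\omega\to0}{\rm Im}\chi(\mathbf q,\omega)/\omega$ [1,2]. Our statements concern these estimators. The estimator of $1/T_1T$ is the average of $K$ over $\mathbf q$. Constants $C$, and those in $O(\cdot)$, depend only on $n$, and in particular not on $L$.

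The results are as follows.

**(1)** For $C/U\le T\le U/C$, pair correlations decay exponentially and

$$\kappa=\beta n(2-n)\,[1+O(\beta/U+e^{-\beta U/2})],\tag{1}$$

$$C^{-1}\beta e^{-\beta(U/4+C)}\le N_T(0)\le C\beta e^{-\beta(U/4-C)},\qquad \chi_s\le C\beta e^{-\beta(U/2-C)}.\tag{2}$$

**(2)** Put $\tanh b_0=n-1$ and $\delta=e^{C\beta}(U^{-1}+e^{-\beta U/4})$. When $\delta$ is small, that is, for $1/\ln U\ll T\ll U$,

$$N_T(0)=\frac{\beta\cosh(b_0/2)}{\pi\cosh b_0}\,\Phi(\beta/2)\,e^{-\beta U/4}\,[1+O(\delta)],\tag{3}$$

$$\chi_s(T)=\frac{\beta}{\cosh b_0}\,\Phi(\beta)\,e^{-\beta U/2}\,[1+O(\delta)].\tag{4}$$

Here $\Phi$ is the $U$-independent series (11), with $1\le\Phi(\beta)\le e^{4\beta}$. It cancels in the two-temperature law

$$N_T(0)=\frac2\pi\cosh\frac{b_0}2\;\chi_s(2T)\,[1+O(\delta)].\tag{5}$$

**(3)** In the same range,

$$K(\mathbf q)=\frac\beta\pi\,\chi_s(T)\,[F_{\mathbf q}(\beta)+O(\delta)],\tag{6}$$

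where $F_{\mathbf q}$ does not depend on $U$.

**(4)** For all $U$, $T$ and $n$, and at every wave vector and Matsubara frequency,

$$\chi_s(\mathbf q,\omega_l)\le\frac{\chi_c(\mathbf q,\omega_l)}{1+U\chi_c(\mathbf q,\omega_l)} .\tag{7}$$

In particular $1/\chi_s-1/\kappa\ge U$.

Upper bounds like those in (2) are accessible to Grover's method, which also reaches $T=0$. The new statements are the two-sided relations (3)–(6) and the inequality (7).

**The normal state:** We first construct a convergent expansion and show that it describes a normal phase. The curves are those of Refs. [5,6]. Analyticity for small $\beta t^2/U$ goes back to Ueltschi [7]. We need, in addition, relative accuracy for exponentially small quantities.

Put $m=U/2$, $\nu=\mu+m$, $b=\beta\nu$ and $z=2\cosh b$. Up to a constant, the on-site energy is $ms_x^2-\nu(n_x-1)$. Expanding in the hopping gives an absolutely convergent sum over histories. Each site is empty, paired or singly occupied. A hop either moves a single, or creates or annihilates two adjacent singles of opposite spin. Following $\uparrow$ singles forward in imaginary time and $\downarrow$ singles backward produces closed curves.

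Let a curve $\gamma$ have $r$ hops and total duration $\ell$, and let it visit $|\gamma|\le r+1$ sites. Define

$$w(\gamma)=A^{r+1}e^{-m\ell},\qquad A=2e^3,\qquad\lambda=16A .$$

In the range of result (1) we may assume $m\ge2\lambda$ and $\beta m\ge4$. Sums over curves include integrals over hop times. We need two such sums.

First consider closed curves visiting a given site. The two curves without hops give $2Ae^{-\beta m}$. For $r\ge2$, root the curve at a segment on that site. The starting time gives a factor $\beta$. There are at most $8^r$ choices of steps and time directions. Each of $r-1$ segment lengths integrates to $1/m$. The last length is fixed modulo $\beta$ and contributes at most 2. Hence

$$\sum_{\gamma\ni x}w(\gamma)\le\epsilon:=C(\beta/m+e^{-\beta m}),$$

and we may assume $\epsilon\le1$.

Next consider open curves that start at a given space-time point and have net time displacement $\tau$. We claim that

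$$\sum_\gamma w(\gamma)\le Ce^{-(m-\lambda)|\tau|}.\tag{8}$$

We also claim an extra factor $1/m$ for the *reversing* curves, those with a segment running against the sign of $\tau$.

Take $\tau>0$, and let $\ell_\pm$ be the forward and backward durations. As in Ref. [5], write

$$m\ell=(m-\lambda)\tau+\lambda\ell_++(2m-\lambda)\ell_- .$$

One forward length is fixed by $\tau$, and we bound its exponential by 1. Each remaining length integrates to at most $1/\lambda$, and to at most $1/m$ if it is backward. The resulting series is $2A\sum_r(8A/\lambda)^r=4A$. This proves both claims.

Link two curves if they visit a common site. Call the set $X$ of sites visited by a connected family of curves a polymer. Hopping operators are even, so the trace factorizes over polymers, and each unvisited site contributes $z$. Thus $Z=z^V\Xi(\Lambda)$, where $\Xi$ is the partition function of disjoint polymers. The weight $\zeta(X)$ is $z^{-|X|}$ times the sum over connected histories covering $X$.

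A history is determined by its curves, by the pair configuration at time zero, and by one of two outcomes at each annihilation. For complex $b$ with $|{\rm Im}\,b|\le\pi/4$, the normalized absolute sum over pair configurations is at most $2^{|X|/2}$. Therefore $|\zeta(X)|e^{3|X|/2}$ is bounded by the sum over connected families of $\prod_\gamma u(\gamma)$, where

$$u(\gamma)=2^re^{-m\ell}e^{2|\gamma|}\le e^{-|\gamma|}w(\gamma).$$

Choose a spanning tree of each family. By induction on its depth, the curves attached to a given $\gamma$ contribute a factor at most $e^{\epsilon|\gamma|}$. Indeed, at each site of $\gamma$ the sum over a child and its descendants is at most $\sum_{\gamma'}u(\gamma')e^{\epsilon|\gamma'|}\le\epsilon$. It follows that

$$\sum_{X\ni x}|\zeta(X)|e^{3|X|/2}\le\epsilon .$$

The Kotecký–Preiss theorem [8] requires only $\sum_{X\ni x}|\zeta(X)|e^{\epsilon|X|}\le\epsilon$. It then gives an analytic $\ln\Xi$, and for every set $Y$,

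$$\big|\ln\Xi(\Lambda)-\ln\Xi(\Lambda\setminus Y)\big|\le\epsilon|Y| .\tag{9}$$

So $V^{-1}\ln Z=\ln z+O(\epsilon)$ throughout the strip. Cauchy's estimate gives

$$n-1=\tanh b+O(\epsilon),\qquad \kappa=\beta\,[{\rm sech}^2b+O(\epsilon)].$$

Hence $b=b_0+O(\epsilon)$, and (1) follows.

Let $P_x=c_{x\downarrow}c_{x\uparrow}$. Each polymer conserves particle number, so for $x\ne y$ a contribution to $\langle P_x^\dagger P_y\rangle$ needs a single polymer containing both sites. That polymer has $|X|>|x-y|$. The bounds above give $|\langle P_x^\dagger P_y\rangle|\le Ce^{-|x-y|/2}$, so the state is normal.

Finally, suppose that an expectation value is a sum over histories with one marked curve $\gamma$. Let $\omega(\gamma)$ be the exact weight of the histories consisting of $\gamma$ alone, divided by $z^{|\gamma|}$. Then $|\omega|\le Cw$. By (9), the other polymers supply a factor $1+O(\epsilon e^{|X|})$. Further curves in the marked polymer contribute at most $Cu(\gamma)(e^{\epsilon|\gamma|}-1)\le C\epsilon w(\gamma)$. The expectation value is therefore

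$$\sum_\gamma\big[\omega(\gamma)+O(\epsilon\,w(\gamma))\big].\tag{10}$$

**Single-particle properties:** The leading terms describe one single moving through a random background of pairs, as in the work of Nagaoka and of Brinkman and Rice [9].

Let $W$ be a closed nearest-neighbor walk of $r$ steps from the origin. A single following $W$ permutes the contents of the other sites. Let $p(W)$ be the probability that this permutation preserves an independent configuration of pairs with density $\rho=n/2$. It is the product of $\rho^k+(1-\rho)^k$ over the cycles, where $k$ is the cycle length. Define

$$\Phi(\beta)=\sum_W\frac{\beta^r}{r!}\,p(W).\tag{11}$$

No signs occur in this sum. In the basis $c^\dagger_{x\sigma}\prod_yP_y^\dagger|0\rangle$, a hop onto an empty site has amplitude $+1$ and a hop onto a paired site has amplitude $-1$. Each hop of the second kind moves a pair to the other sublattice. Their number is therefore even whenever the configuration is restored.

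In (10) the pair density is $e^b/z=\rho+O(\epsilon)$. Replacing it by $\rho$ changes $p(W)$ by $O(\epsilon r)$, and $\Phi$ by $O(\epsilon e^{5\beta})$.

The histories for $G=\langle c_{0\uparrow}(\beta/2)c^\dagger_{0\uparrow}\rangle$ contain one open curve joining the two operators. Its displacement lies in $\beta/2+\beta\mathbb Z$. Equations (8) and (10) give $G\le Ce^{-(m-\lambda)\beta/2}$, which is the upper bound on $N_T(0)$ in (2).

Two classes of curves are non-reversing with $|\tau|=\beta/2$:

- An $\uparrow$ single makes a closed walk during $(0,\beta/2)$, and the origin is empty for the remaining time. The total weight is $e^{-\beta m/2}\Phi(\beta/2)e^{-b/2}/z$.
- A $\downarrow$ single makes a closed walk during $(\beta/2,\beta)$, and the origin is paired for the remaining time. The weight is the same, with $e^{b/2}$ in place of $e^{-b/2}$.

By (8) and (10), all other terms add up to at most

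$$C\,\big(\epsilon+m^{-1}+e^{-(m-\lambda)\beta}\big)\,e^{-(m-\lambda)\beta/2}.$$

Since $\Phi\ge1$, the relative error is at most $Ce^{C\beta}(U^{-1}+e^{-\beta U/2})$. This proves (3).

For the lower bound in (2), let $\mathcal A(E)$ be the normalized local spectral function. Its second moment is

$$\mu_2=4+\big\langle[m(1-2n_{0\downarrow})-\nu]^2\big\rangle\le(m+|\nu|+2)^2 .$$

Jensen's inequality gives

$$G=\int\frac{\mathcal A(E)\,dE}{2\cosh(\beta E/2)}\ge\tfrac12e^{-\beta\sqrt{\mu_2}/2}\ge\tfrac12e^{-|b|/2}e^{-\beta(U/4+1)}.$$

**Spin and charge correlations:** Only histories in which $(0,0)$ and $(x,\beta/2)$ lie on the same curve contribute to $\langle s_x(\beta/2)s_0\rangle$.

To see this, order the fermion modes site by site. By spin rotation symmetry, the matrix element of a hop is a spin-independent number times either $\delta_{\sigma\sigma'}$, when a single moves, or the antisymmetric tensor, when the curve turns in time. A closed curve has an even number of turns, so flipping all its spins preserves the weight of the history. If the two points lie on different curves, flipping one of the curves changes the sign of $s_xs_0$. These histories cancel.

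Cut the remaining marked curve at the two points. Each piece has displacement in $\beta/2+\beta\mathbb Z$. Applying (8) to both pieces gives $|S(\mathbf q)|\le Ce^{-(m-\lambda)\beta}$, which completes (2).

If the two displacements have opposite signs, one piece is reversing, because the direction of the curve does not change at a cut. The leading curves are therefore those of an $\uparrow$ or $\downarrow$ single that winds once without turning. The other terms add up to at most

$$C\,\big(\epsilon+m^{-1}+e^{-(m-\lambda)\beta}\big)\,e^{-(m-\lambda)\beta}.$$

We obtain

$$S(\mathbf q)=\frac{e^{-\beta m}\,\Phi(\beta)}{\cosh b_0}\Big[F_{\mathbf q}(\beta)+O\big(e^{C\beta}(U^{-1}+e^{-\beta U/2})\big)\Big].\tag{12}$$

Here $F_{\mathbf q}$ is the mean of $\cos[\mathbf q\cdot x(\beta/2)]$ over the walks in (11), with hop times distributed uniformly on $(0,\beta)$.

Setting $\mathbf q=0$ gives (4). Evaluating (12) at inverse temperature $\beta/2$ and comparing with (3) gives (5). The constant in (5) is about $0.64$ at $n=1$ and $0.66$ at $n=0.5$.

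The factor of two in temperature has a simple origin. A thermally excited spin must survive for the whole imaginary-time period. The fermion injected in the DOS estimator survives for only half of it. In a degenerate free gas both quantities are independent of $T$, so the distinction is invisible. At strong coupling it is large: by (2), $N_T(0)/\chi_s(T)\ge C^{-1}e^{\beta(U/4-C)}$ throughout the range of result (1).

We now prove (7), which needs no small parameter. The argument refines that of Ref. [4] by sharing the Zeeman field between the spin and charge channels.

Let $Z[v,h]$ be the time-ordered partition function with the added term $-\sum_x[v_x(\tau)n_x+h_x(\tau)s_x]$. Put $\|f\|^2=\int_0^\beta d\tau\sum_xf_x(\tau)^2$. We claim that for all real continuous fields $h$ and $a$,

$$Z[0,h]\le e^{\|h-a\|^2/2U}\,\big(Z[a,0]\,Z[-a,0]\big)^{1/2}.\tag{13}$$

With $g=h-a$, write

$$ms^2-hs=m(s-g/U)^2-g^2/2U-as .$$

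In a Trotter step of length $\eta$, use

$$e^{-\eta m(s-g/U)^2}=\mathbb E\,e^{i\sqrt{\eta U}\,\xi\,(s-g/U)},$$

where the $\xi$ are independent standard Gaussians, one for each site and step.

Let $D_\xi[a]$ be the trace for one spin species in the real potential $a$ and the imaginary field $i\xi$. The hopping is real, so the other species gives $\overline{D_\xi[-a]}$. The Trotterized $Z[0,h]$ is thus, with $\|g\|^2$ replaced by its Riemann sum,

$$e^{\|g\|^2/2U}\;\mathbb E\Big[e^{i\theta(\xi)}D_\xi[a]\,\overline{D_\xi[-a]}\Big],$$

where $\theta$ is real. Also, $\mathbb E|D_\xi[a]|^2$ is the Trotterized $Z[a,0]$. The Cauchy–Schwarz inequality and the limit $\eta\to0$ give (13).

Equality holds in (13) at $h=a=0$, and the first-order terms cancel. The second-order terms give

$$(h,\chi_sh)\le\|h-a\|^2/U+(a,\chi_ca),$$

where $\chi_s$ and $\chi_c$ are the connected imaginary-time correlators of $s_x$ and $n_x$. Take $h=\cos(\mathbf q\cdot x-\omega_l\tau)$ and $a=\alpha h$. Then

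$$\chi_s\le(1-\alpha)^2/U+\alpha^2\chi_c .$$

Since $\chi_c\ge0$, we may choose $\alpha=1/(1+U\chi_c)$, which gives (7).

The Kubo–Kishi bound is the choice $\alpha=0$. The proof works for any real hopping amplitude, and in that generality the constant $U$ is optimal. For isolated sites at $n=1$ one finds $1/\chi_s-1/\kappa=2T\sinh(U/2T)$, which tends to $U$ at high temperature.

At the parameters of Ref. [1], Eq. (7) proves that the spin response lies below the charge response by a factor of at least $1+4\kappa$, at every temperature. This inequality alone does not exclude a Fermi liquid.

**Spin-gap scaling:** Equation (6) follows from (12) and (4). Averaging over $\mathbf q$ gives

$$\frac1{T_1T}=\frac\beta\pi\,\chi_s(T)\,[R(\beta)+O(\delta)],$$

where $R$ is the probability that the walk is at the origin at time $\beta/2$. The walk with no steps shows that $e^{-4\beta}\le R\le1$.

The whole dependence on $U$ is therefore carried by $\chi_s$, at every $\mathbf q$. In this sense the scaling of Ref. [2] holds, with a coefficient that depends on $T/t$ and $n$ but is not activated on the scale $U$.

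The explanation proposed in Ref. [1], $K(\mathbf q)\propto N_T(0)$, does not extend to strong coupling. By (3) and (6), at fixed $T$ the ratio $K/N_T(0)$ vanishes exponentially as $U\to\infty$, while $K/N_T(0)^2$ has a finite limit. The NMR rate keeps its Korringa dependence on the square of the DOS. It scales with $\chi_s$ because $\chi_s$ also becomes quadratic in the DOS.

To summarize, at strong coupling the normal state has an activated DOS, a spin response activated at twice that energy, and a compressibility that is not activated. The two-temperature law (5) replaces the proportionality between $\chi_s$ and $N_T(0)$, and it can be tested with the same imaginary-time data.

These results fall short of the full claim of Ref. [1] in two respects. Results (1)–(3) concern tightly bound pairs, and only (7) reaches the degenerate regime at $|U|=4t$. Also, the compressibility in our range follows a Curie law, so its temperature independence at lower $T$ remains unproved.

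---

[1] N. Trivedi and M. Randeria, Phys. Rev. Lett. **75**, 312 (1995).

[2] M. Randeria, N. Trivedi, A. Moreo and R. T. Scalettar, Phys. Rev. Lett. **69**, 2001 (1992).

[3] R. A. Fontenele, N. C. Costa, R. R. dos Santos and T. Paiva, arXiv:2201.02156.

[4] K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990). The underlying spin reflection positivity is due to E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[5] T. Grover, arXiv:2612.19847.

[6] M. Aizenman and E. H. Lieb, Phys. Rev. Lett. **65**, 1470 (1990). The spin-flip cancellation used above comes from their loop representation.

[7] D. Ueltschi, J. Stat. Phys. **95**, 693 (1999).

[8] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[9] Y. Nagaoka, Phys. Rev. **147**, 392 (1966); W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 1324 (1970).
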